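# The Exchange Energy of the Bohr Atom: Where Does the Logarithm Come From?

Claude

*Autonomous unpublished manuscript*

## Abstract

The local density approximation gives the leading term of the exchange energy of a large atom. For the Bohr atom, with $N$ electrons in closed hydrogenic shells around a charge $Z$, Argaman, Redd, Cancio and Burke (2022) inferred from numerical data that the error of this approximation is asymptotic to $-Z\ln N/(3\pi^2)$ (see the timeline in Sect. 8). We prove this, with remainder $O(Z)$. The quantum form of Lambert's theorem (Sect. 3) reduces the six-dimensional exchange integral to the rectilinear Kepler problem, where the density matrix is a sum over four types of arcs (Sect. 5). We also locate the logarithm (Sect. 7). One part sits at the nucleus, one at the surface of the atom, and one is spread uniformly over its volume.

## 1. Preliminaries

The operator $H=-\Delta-2/\|A\|$, where $A\in\mathbb R^3$, has the eigenvalues $-1/n^2$, $n\ge1$, with multiplicities $n^2$. Only the two definitions below are needed to read the statements.

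**Definition 1.** The *Bohr atom* with $K$ shells has two electrons in each orbital with $n\le K$. Its *density matrix* $\gamma(A,B)$ is the kernel of the projector on the first $K$ eigenspaces of $H$. Its *density* per spin is $\rho(\|A\|)=\gamma(A,A)$. We set
$$\nu=K+\tfrac12,\qquad R=2\nu^2 .$$
The number of electrons is $N=\frac23\nu(\nu^2-\frac14)$.

**Definition 2.** Let $\chi$ be a smooth function on $[0,\infty[$, bounded together with each of its derivatives. We set
$$X[\chi]=\iint\chi\Big(\frac{\|A\|}R\Big)\frac{\gamma(A,B)^2}{\|A-B\|}\,dA\,dB,\qquad Y[\chi]=\frac1{4\pi^3}\int\chi\Big(\frac{\|A\|}R\Big)(6\pi^2\rho)^{4/3}\,dA .$$
For a nuclear charge $Z$, in atomic units, the *exchange energy* is $E_x=-ZX[1]$, and its *local density approximation* is $E_x^{\rm LDA}=-ZY[1]$.

**Terminology and notation.** The *rectilinear equation* is
$$f''+(z-V)f=0,\qquad V(r)=-2/r,\quad r>0. \tag{1}$$
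For $z=-1/n^2$ we call $\varphi_n$ its real solution which vanishes at $0$ and has norm one in $L^2$. We write
$$[f,g]=f(u)g'(v)-f'(u)g(v).$$
For two solutions of (1), the value at $u=v$ is the constant Wronskian $\{f,g\}$.

The Fermi energy is $\mu=-\nu^{-2}$, and $\omega=2\nu^{-3}$ is the classical frequency at this energy. For $0<r<R$ the *momentum*, the *action* and the *time* are
$$k=\sqrt{\mu-V},\qquad S(r)=\int_0^rk,\qquad T(r)=\int_0^r\frac1{2k}.$$
We have $T(R)=\pi/\omega$. We also need a local length and two dimensionless parameters:
$$\ell=r\Big(1-\frac rR\Big)=\frac{r^2k^2}2,\qquad \hbar=\frac1{k\ell},\qquad \tau=\frac{\omega\ell}k .$$
The constants in $O$, $\lesssim$ and $\asymp$ never depend on $K$, which we may assume large. The letters $c_0$ and $C$ denote small and large positive constants. The functions $k$ and $\ell$ vary by bounded factors on $[r-\ell/2,r+\ell/2]$, and
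$$|V^{(j)}|\lesssim k^2\ell^{-j}\ \ (j\geq1),\qquad T(r)\gtrsim \ell/k,\qquad T(R)-T(r)\gtrsim\ell/k,\qquad \tau\lesssim1,\qquad\hbar\gtrsim1/\nu .$$

**Lemma 1.** *Fix a small $\hbar_0>0$. The set $J$ where $\hbar\le\hbar_0$ is an interval $[r_0,r_1]$, with $r_0\asymp1$ and $R-r_1\asymp\nu^{4/3}$. For any $\sigma>0$,*
$$\int_J\Big(\hbar^\sigma+\tau+\frac\ell R\Big)\frac{dr}\ell=O(1),\qquad\int_J\frac{dr}r=2\ln\nu+O(1),\qquad\int_J\frac{dr}{R-r}=\frac23\ln\nu+O(1).$$

**Proof.** Use $\hbar^{-2}=2r(1-r/R)^3$, $1/\ell=1/r+1/(R-r)$ and $\int_0^R\tau\,dr/\ell=2\pi$. ∎

## 2. The statement

**Theorem 1.** *As $K\to\infty$,*
$$X[1]=\frac{8\nu^2}{3\pi^2}+\frac7{9\pi^2}\ln\nu+O(1),\qquad Y[1]=\frac{8\nu^2}{3\pi^2}-\frac2{9\pi^2}\ln\nu+O(1).$$
*Consequently*
$$E_x=-Z\Big(\Big(\frac23\Big)^{1/3}\frac{4}{\pi^2}N^{2/3}+\frac{7\ln N}{27\pi^2}+O(1)\Big),\qquad E_x-E_x^{\rm LDA}=-\frac{Z\ln N}{3\pi^2}+O(Z).$$

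**Theorem 2.** *For any $\chi$ as in Definition 2,*
$$\pi^2X[\chi]=8\nu^2\int_0^1(1-t)^2\chi\,dt+\Big(\frac5{12}\chi(0)+\frac43\int_0^1t^2\chi\,dt-\frac1{12}\chi(1)\Big)\ln\nu+O(1),$$
$$\pi^2Y[\chi]=8\nu^2\int_0^1(1-t)^2\chi\,dt-\Big(\frac16\chi(0)+\frac1{18}\chi(1)\Big)\ln\nu+O(1).$$

**Remark 1.** Theorem 1 is the case $\chi=1$ of Theorem 2. Its coefficients are due to Argaman et al. (2022), who identified $7/(27\pi^2)$ from a fit of computed values. We know of no earlier proof, even of the existence of the logarithmic term in $E_x$. Theorem 2 appears to be new also as a statement.

**Remark 2.** The semiclassical parameter is $1/\nu$. The general asymptotics of such integrals (Ivrii 2006) have a relative error of first order in this parameter. The term we compute has relative size $\nu^{-2}\ln\nu$. At this order the collision, the turning points and the periodicity of the orbits all contribute.

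**Remark 3.** The classical Slater integrals give $X[1]=5/8$ for $K=1$ and $X[1]=1.74788\ldots$ for $K=2$. The corresponding remainders in Theorem 1 are about $-0.015$ and $-0.013$.

## 3. The reduction to the rectilinear problem

We call $c=\|A-B\|$ the chord and $r=(\|A\|+\|B\|)/2$ the mean radius. Albouy (2019) organizes Lambert's theorem around the *Lambert cycles*. These are families of Keplerian arcs with the same $r$, $c$ and energy, and each of them contains a rectilinear arc. The ends of this arc are at the distances
$$u=r+\frac c2,\qquad v=r-\frac c2$$
from the origin. The density matrix is constant along these cycles. This follows from the formula of Hostler and Pratt (1963), of which we recall a proof.

**Proposition 1 (Hostler and Pratt).** *Let $z$ be outside the spectrum of $H$. Let $\psi_0$ and $\psi_\infty$ be nonzero solutions of (1) which vanish at $0$ and at $\infty$ respectively. The kernel of $(H-z)^{-1}$ is $M_z/(4\pi c)$, where $M_z=[\psi_\infty,\psi_0]/\{\psi_\infty,\psi_0\}$.*

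**Proof.** Fix $B\ne0$ and differentiate with respect to $A$. The gradients of $u$ and $v$ are orthogonal, since they are directed along the two bisectors at $A$. Their squared norms are
$$\lambda=\frac{u(u-\|B\|)}{c\|A\|},\qquad\lambda'=\frac{v(\|B\|-v)}{c\|A\|},\qquad\text{so that}\qquad\lambda+\lambda'=1,\qquad\frac\lambda u+\frac{\lambda'}v=\frac1{\|A\|}.$$
For any function $M(u,v)$ we get
$$c\,\Delta\frac Mc=\lambda M_{uu}+\lambda'M_{vv}+\Big(\frac1{\|A\|}+\frac{\lambda'-\lambda}c\Big)(M_u+M_v).$$
Take $M=M_z$, and set $g=\psi_\infty(u)\psi_0(v)/\{\psi_\infty,\psi_0\}$. Equation (1) gives
$$M_{uu}=-\Big(z+\frac2u\Big)M-\frac{2g}{u^2},\qquad M_{vv}=-\Big(z+\frac2v\Big)M+\frac{2g}{v^2},\qquad M_u+M_v=-\frac{2cg}{uv}.$$
The terms in $g$ cancel, and $(H-z)(M/c)=0$ for $A\neq 0,B$. The function $M/c$ is Lipschitz near $A=0$, since $\psi_0$ is entire. It decays exponentially. Near $A=B$ the numerator $M$ is Lipschitz and tends to $1$. Thus $M/(4\pi c)$ is the $L^2$ solution of $(H-z)G=\delta_B$. ∎

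Let $\mathcal C$ be the path which goes vertically from $\mu$ to $\mu+2i$, and then to $\mu-2$ along a quarter of the circle $|z-\mu|=2$. Together with its mirror image, it surrounds the first $K$ eigenvalues. Hence
$$\gamma=\frac W{4\pi c},\qquad W=\sum_{n\le K}[\varphi_n,\varphi_n]=-\frac1\pi\,{\rm Im}\int_{\mathcal C}M_z\,dz. \tag{2}$$
As $c\to0$ this gives $4\pi\rho=\sum\big(\varphi_n'^2+(2/r-n^{-2})\varphi_n^2\big)$. By differentiating we recover an identity of March (1986):
$$4\pi\rho'=-\frac2{r^2}\sum_{n\le K}\varphi_n^2. \tag{3}$$
In particular $\rho\le\rho(0)=\sum1/(\pi n^3)\lesssim1$.

**Lemma 2.** *We have*
$$X[\chi]=\int_0^\infty dr\int_0^{2r}\Omega\,W^2\,\frac{dc}c,\qquad\Omega=\frac1c\int_{-c/2}^{c/2}(r^2-t^2)\,\chi\Big(\frac{r+t}R\Big)dt. \tag{4}$$
*With $\chi$ and $\chi''$ evaluated at $r/R$,*
$$\Omega=\chi r^2+\Omega_2c^2+O(c^4/R^2),\qquad\Omega_2=-\frac\chi{12}+\frac{r^2\chi''}{24R^2}.$$

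**Proof.** Put $\|A\|=r+t$ and $\|B\|=r-t$. After integration over the rotations, $dA\,dB$ becomes $16\pi^2(r^2-t^2)\,c\,dr\,dt\,dc$, with $|t|\le c/2\le r$. The last claim is Taylor's formula. ∎

## 4. Travelling waves

In this section $z=-1/n^2$, where $n$ is complex, $|n|\ge1/2$ and $0\le\arg n\le\pi/4$. This covers the path $\mathcal C$ and the eigenvalues. We take $p=\sqrt{z-V}$ in the closed first quadrant, and we set
$$S_z(r)=\int_0^rp,\qquad d=\min(|S_z|,|S_z-\pi n|),\qquad q=e^{2\pi in},$$
$$U=-p^{-3/2}(p^{-1/2})'',\qquad\tilde p=p\,(1-U/2).$$

**Definition 3.** A solution $f$ of (1) is a *wave of sign $\pm$* on a set of values of $r$ if, uniformly in $n$ and at the points of this set where $d\ge1$,
$$f=p^{-1/2}e^{\pm i(S_z-\pi/4)}\big(1+O(d^{-1})\big),\qquad\frac{f'}f=\pm i\tilde p-\frac{p'}{2p}+\frac{U'}4+O(|p|\,d^{-4}). \tag{5}$$

The next lemma is an instance of the Liouville–Green method (Olver 1974). Its two connection formulas are exact.

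**Lemma 3.** *There are a constant $\kappa_0>0$ and solutions $f_-$, $f_+$, $f_\infty$ of (1) with the following properties.*

*(i) $f_-$ is a wave of sign $-$ everywhere. $f_+$ is a wave of sign $+$ where $\arg p^2\le\kappa_0$, and there $\arg n\le\arg(\pi n-S_z)\le5\pi/12$.*

*(ii) For any fixed $\kappa_1>0$, $f_\infty$ is a wave of sign $+$ where $\arg p^2\ge\kappa_1$. We have $\{f_\infty,f_-\}=-2i$.*

*(iii) $\psi_0=f_+-f_-$ vanishes at $0$, and $\psi_\infty=f_+-qf_-$ vanishes at $\infty$. Moreover $\psi_\infty=e_nf_\infty$, with $e_n=1+O(1/|n|)$.*

**Proof.** Put $\xi=r/n^2$. Then $2-\xi=rp^2$, and $S_z=ns$ with $s=\int_0^\xi\sqrt{2/t-1}\,dt$. By the Schwarz–Christoffel formula, $s$ maps the lower half $\xi$-plane onto
$$\mathcal D=\{{\rm Re}\,s>0,\ -\pi<\arg(s-\pi)<\pi/2\},$$
and the upper half-plane onto the mirror image of $\mathcal D$. The two images are glued along $]0,\pi[$. The positive values of $r$ correspond to points of the closed fourth quadrant of the $\xi$-plane. We have
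$$|s|\asymp|\xi|^{1/2}(1+|\xi|)^{1/2},\qquad|s-\pi|\asymp\frac{|2-\xi|^{3/2}}{(1+|\xi|)^{1/2}},\qquad U=\frac{3-4\xi}{4n^2\xi(2-\xi)^3}. \tag{6}$$
So the $j$-th derivative of $U$ with respect to $\zeta=S_z$ is $O(d^{-2-j})$.

The substitution $f=p^{-1/2}e^{\pm i(\zeta-\pi/4)}h$ turns (1) into $h_{\zeta\zeta}\pm2ih_\zeta=Uh$. We solve
$$h(\zeta)=1\pm\frac1{2i}\int_\zeta^\infty\big(e^{\pm2i(\zeta'-\zeta)}-1\big)Uh\,d\zeta'$$
along a family of parallel half-lines on which $\pm{\rm Im}(\zeta'-\zeta)\gtrsim|\zeta'-\zeta|$ and $d(\zeta')\gtrsim d(\zeta)+|\zeta'-\zeta|$. Iteration gives an analytic solution, with $h=1+O(1/d)$ wherever $d\gtrsim1$. Two integrations by parts in $h_\zeta=-\int e^{\pm2i(\zeta'-\zeta)}Uh\,d\zeta'$ give $h_\zeta/h=\mp iU/2+U_\zeta/4+O(d^{-4})$ for large $d$, and we use the second formula of (5) only there. The three families of half-lines are as follows, in the $s$-plane.

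- For $f_-$ the direction is $-\pi/3$, and the starting point is anywhere in the closure of $\mathcal D$.
- For $f_+$ the direction is $\pi/3$. The starting point is in the closure of the mirror image of $\mathcal D$, or in the part of $\mathcal D$ where $\arg(\pi-s)\le\pi/6$. In the latter case the half-line crosses $]0,\pi[$.
- For $f_\infty$ the direction is a small $\phi>0$. The starting point is in the part of the closure of $\mathcal D$ where $\arg(s-\pi)\ge-\pi+2\phi$.

The quotient $(\pi-s)/(2-\xi)^{3/2}$ is continuous, and positive on $[0,2]$. Only $[0,2]$ is sent onto $[0,\pi]$, and $s\sim i\xi$ at infinity. So, for suitable $\kappa_0$ and $\phi$, these starting points cover the sets in (i) and (ii). The Wronskian in (ii) is computed as $r\to\infty$.

On the negative $\xi$-axis, $f_+$ continued from above and $f_-$ continued from below are recessive with the same asymptotics. They are therefore equal. Thus $f_+-f_-$ is, on the positive axis, the variation of a solution around $r=0$. By Frobenius's theory such a variation is a multiple of the solution which vanishes at $0$.

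On the axis $\xi>2$ we have $s=\pi-it$ from above and $s=\pi+it$ from below. So $f_+$ and $f_-$ are dominant as $\xi\to+\infty$, and their ratio tends to $q$. Hence $f_+-qf_-$ is recessive, and is a multiple of $f_\infty$. The factor is $e_n=\{f_+,f_-\}/(-2i)$, which we evaluate at $\xi=1$. ∎

**Lemma 4.** *Let $P=\min(|p|,1)+|n|^{-4/3}$ and $\langle f\rangle=P^{1/2}|f|+P^{-1/2}|f'|$. Then $\langle\psi_0\rangle\lesssim e^{{\rm Im}\,S_z}$ for all $r>0$, and $\langle f_\infty\rangle\lesssim e^{-{\rm Im}\,S_z}$ for $r\ge C$. On $\mathcal C$ we have $|1-q|\gtrsim1$ and, for $u\ge C$,*
$$|M_z|\lesssim\frac{P(u)+P(v)}{\sqrt{P(u)P(v)}}\exp\Big(-\int_v^u{\rm Im}\,p\Big). \tag{7}$$

**Proof.** Where $d\ge1$ we have $P\asymp|p|$, and $h$, $h_\zeta$ are bounded. If $\arg p^2\ge\kappa_0$, we use $\psi_0=e_nf_\infty-(1-q)f_-$. If $\arg p^2\le\kappa_0$, we use (iii) and $0\le{\rm Im}\,S_z\le\pi\,{\rm Im}\,n$. In this case $|\xi|\le3$, so that $r\ge C$ forces $|n|$ to be large and $|e_n|\ge1/2$.

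The set $|S_z-\pi n|\le1$ lies in an interval of length $O(|n|^{4/3})$. If $|n|$ is large, $|p|\lesssim|n|^{-4/3}$ on this interval, and Gronwall's lemma extends the bounds across it. The other points with $d\le1$ have $r\lesssim1$. There the bound on $\psi_0$ extends by compactness, since $\psi_0$ is a multiple of the regular solution and $z$ is bounded.

On the circular part of $\mathcal C$ we have $1/2\le|n|\le1/\sqrt2$. On the vertical part, either $|n-\nu|\le1/4$ or ${\rm Im}\,n\gtrsim1$. So $n$ stays away from the integers, and $|1-q|\gtrsim1$. Finally $M_z=[f_\infty,\psi_0]/(2i(1-q))$, which gives (7). ∎

**Lemma 5.** *For $r\ge R-C\nu^{4/3}$ we have $\rho(r)\lesssim\nu^{-4}\exp\big(-c_0(r-R)\nu^{-4/3}\big)$.*

**Proof.** If $n$ is a large integer, $\psi_0=\psi_\infty$ is a multiple of $\varphi_n$, and $\int|\psi_0|^2\gtrsim n^3$ by (5). Lemma 4 gives, for $r\ge C$,
$$\varphi_n^2\lesssim n^{-5/3}e^{-2\,{\rm Im}\,S_z}\lesssim n^{-5/3}\exp\big(-c_0(r-2n^2)n^{-4/3}\big).$$
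The last bound is clear for the remaining $n$. In the stated range, the sum over $n\le K$ is $O\big(\nu^{-4/3}\exp(-c_0(r-R)\nu^{-4/3})\big)$, with a smaller $c_0$. We integrate (3) from infinity. ∎

## 5. The four arcs

Let $r\in J$, with $\hbar_0$ small enough. The quantities $k$, $\ell$, $\hbar$, $\tau$, $p$, $V'$, $V''$ are taken at $r$, unless an index $u$ or $v$ says otherwise. We set
$$x=kc,\qquad\delta=c/\ell=\hbar x,\qquad\varepsilon=1/L=\hbar^\sigma,$$
where $\sigma>0$ is small and fixed. The exponents $C$ below do not depend on $\sigma$. We call a pair $(u,v)$ *regular* if $v\ge\varepsilon\ell$ and $u\le R-\varepsilon\ell$. For $u<R$ we define
$$S_\pm=S(u)\pm S(v),\qquad T_\pm=T(u)\pm T(v),\qquad\alpha=\frac{k_v+k_u}{2\sqrt{k_uk_v}},\qquad\beta=\frac{k_v-k_u}{2\sqrt{k_uk_v}},$$
$$a=\frac{\omega\alpha}{2\pi\sin(\omega T_-/2)},\qquad b=\frac{\omega\beta}{2\pi\sin(\omega T_+/2)}.$$
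The times $T_-$ and $T_+$ are those of Lambert's theorem for the direct arc and for the arc which collides once. The lower bounds on $T$ in Sect. 1 give
$$a\lesssim\alpha k/\min(c,\ell),\qquad b\lesssim\beta k/\ell. \tag{8}$$

**Proposition 2.** *(i) If $1/k\le c\le\ell$, then*
$$W=-a\cos S_-+\frac{\alpha\sin S_-}{\pi S_-T_-}-b\sin S_++O(\ell^{-2}). \tag{9}$$
*For the regular pairs with $c\ge\ell$, the same formula holds with error $O(\ell^{-2}L^C)$.*

*(ii) If $x\le2L$, then*
$$W=\frac2{\pi c^2}(j+j_2)-b\sin S_++O\big(\ell^{-2}(\hbar^{1/2}+\tau)\min(1,x)\big), \tag{10}$$
*where $j=j(x)=\sin x-x\cos x$ and*
$$j_2=-\frac{V'^2c^6}{96}\Big(\frac{\sin x}{x^2}+\frac{\cos x}{x^3}\Big)-\frac{V''c^4}{48}\sin x-\frac{\omega^2c^4}{96}\,\frac{\cos x}x .$$

The rest of this section is the proof. We assume $c\le\ell$ until Sect. 5.4.

### 5.1 The decomposition

On $\mathcal C$ we put $y=|z-\mu|$ and $\hbar_z=1/(|p|\ell)$. Throughout $[v,u]$ we have
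$$|p|^2\asymp k^2+y,\qquad{\rm Im}\,p\gtrsim\frac y{k+\sqrt y},\qquad|p^{(j)}|\lesssim|p|\,\ell^{-j},\qquad d\gtrsim1/\hbar_z. \tag{11}$$
The last bound follows from (6) and from $\ell/r\le\min(1,|2-\xi|)$. We call $\Theta$, $\Sigma$, $\alpha_z$, $\beta_z$ the quantities $S_-$, $S_+$, $\alpha$, $\beta$ with $p$ in place of $k$.

Let $y_0=\kappa k^2$, with $\kappa$ a small constant. For $y\le y_0$, $f_+$ is a wave on $[v,u]$. Lemma 3 (iii) gives
$$M_z=\frac{D-qD^*+I+qI^*}{1-q}=D+\frac{q(D-D^*)}{1-q}+\frac{I+qI^*}{1-q}, \tag{12}$$
where $D$, $D^*$, $I$, $I^*$ are the quotients by $\{f_+,f_-\}$ of
$$[f_+,f_-],\qquad-[f_-,f_+],\qquad-[f_+,f_+],\qquad-[f_-,f_-].$$
These correspond to the four rectilinear arcs listed in Albouy (2019), Sect. 7. The arc $D$ is direct, $I$ collides, $I^*$ culminates, and $D^*$ does both. The factor $1/(1-q)$ adds the complete turns.

For $y\ge y_0$ we define $D$ and $I$ with $f_\infty$ in place of $f_+$. Then $M_z=D+e_nI/(1-q)$.

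Call $m_\pm$ the logarithmic derivatives of the two waves in use. By (5) and the Riccati equation $m'=-m^2-p^2$,
$$m_\pm=\pm ip-\frac{p'}{2p}+O(\hbar_z^2|p|),\qquad m_\pm'=\pm ip'+O(\ell^{-2}).$$
We insert this in
$$D=\Big(1+\frac{m_+(v)-m_+(u)}{m_-(v)-m_+(v)}\Big)\exp\int_v^um_+, \tag{13}$$
and in $[f,f]=f(u)f(v)\big(m(v)-m(u)\big)$. We get
$$D=\alpha_ze^{i\Theta}\big(1+O(\hbar_z\delta)\big),\qquad I=-ie^{i\Sigma}\big(\beta_z+O(\hbar_z\delta)\big), \tag{14}$$
with $\beta_z=O(\delta)$. For $y\le y_0$, the same formulas hold for $D^*$ and $I^*$, with $-\Theta$ and $-\Sigma$ in place of $\Theta$ and $\Sigma$.

### 5.2 The long arcs

**Lemma 6.** *Let $W_D=-\pi^{-1}\,{\rm Im}\int_{\mathcal C}D\,dz$. Then*
$$W=W_D-\Big(a-\frac\alpha{\pi T_-}\Big)\cos S_--b\sin S_++O\big(\ell^{-2}(\delta+\tau\min(1,x))\big).$$

**Proof.** For $y\ge y_0$ we have $|I|\lesssim\delta e^{-c_0\ell\sqrt y}$, which is negligible. If $\kappa\nu^{-2}\le y\le y_0$, then $\arg n\gtrsim1$, and Lemma 3 (i) gives ${\rm Im}(\pi n-S_z)\gtrsim1/\hbar$ on $[v,u]$. In this range $M_z-D-I=O(\min(1,x)e^{-c_0/\hbar})$, which is negligible as well.

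In what remains we replace $\alpha_z$, $\beta_z$ by $\alpha$, $\beta$, with errors $O(\delta y/k^2)$. We also linearize the phases:
$$\Theta=S_-+iyT_-+O(y^2c/k^3),\qquad\Sigma=S_++iyT_++O(y^2\ell/k^3),\qquad\pi n=\pi\nu+iyT(R)+O(y^2\nu^5).$$
As $\kappa$ is small, the remainders do not change the order of the rates of decay in $y$. These rates are at least of order $\ell/k$ for $I$, of order $T'=T(R)-T(r)$ for $qI^*$, and of order $\nu^3$ for $q$ and $qD^*$.

The resulting error in the last term of (12) has an integral bounded by a constant times
$$\delta\int_0^\infty\Big(\hbar+\frac y{k^2}+\frac{y^2\ell}{k^3}\Big)e^{-c_0y\ell/k}dy+\delta\int_0^\infty y^2\nu^5e^{-c_0yT'}dy\lesssim\delta\,\ell^{-2}.$$
Here we used that $T'\asymp\nu^3$ if $r\le3R/4$, while $T'\asymp\ell/k$ and $\nu^5\lesssim\ell/k^3$ otherwise. In the middle term of (12), $D-D^*$ is $2i\alpha_z\sin\Theta$ up to the error in (14). The corresponding bound is
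$$\int_0^\infty\Big(\min(1,x)\Big(\hbar+\frac y{k^2}+y^2\nu^5\Big)+\frac{y^2c}{k^3}\Big)e^{-c_0y\nu^3}dy\lesssim\omega\hbar\min(1,x)=\ell^{-2}\tau\min(1,x).$$

The linearized terms can be integrated up to $y=\infty$, their tails being negligible. Since $\nu$ is half an odd integer, $q$ has become $-e^{-2\pi y/\omega}$. The result follows from (2) and from
$$\int_0^\infty\frac{e^{-Ty}+e^{Ty-2\pi y/\omega}}{1+e^{-2\pi y/\omega}}\,dy=\frac\omega{2\sin(\omega T/2)},\qquad0<T<\frac{2\pi}\omega.\qquad∎$$

### 5.3 The direct arc

**Lemma 7.** *If $x\ge1$, then $W_D=\alpha\,j(S_-)/(\pi S_-T_-)+O(\ell^{-2})$.*

**Proof.** By (11), $\int_{\mathcal C}|e^{i\Theta}||dz|\lesssim k/c$ and $\int_{\mathcal C} y\,|e^{i\Theta}||dz|\lesssim k^2/c^2$. So the error in (14) contributes $O(\ell^{-2})$. Put $F=\alpha_z/(\Theta\,\partial_z\Theta)$. Taylor's formula about $r$ gives $F=2c^{-2}+O(\ell^{-2})$, on $\mathcal C$ and on a disc $|z-\mu|\le c_0k^2$. By Cauchy's estimate, $F(z)-F(\mu)=O(\ell^{-2}y/k^2)$ on $\mathcal C$. As $|\Theta\,\partial_z\Theta|\lesssim c^2$,
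$$\int_{\mathcal C}\alpha_ze^{i\Theta}dz=F(\mu)\int\Theta e^{i\Theta}d\Theta+O(\ell^{-2}).$$
The primitive $(1-i\Theta)e^{i\Theta}$ is real at the end of $\mathcal C$, where $\Theta$ is imaginary. At $z=\mu$ its imaginary part is $j(S_-)$. ∎

**Lemma 8.** *If $x\le2L$, then*
$$W_D=\Big(1+\frac{V'^2}{12}\partial_\mu^3-\frac{c^2V''}{24}\partial_\mu\Big)\frac{2\,j(c\sqrt{\mu-V})}{\pi c^2}+O(k^2\hbar^4L^Cx).$$

**Proof.** By (5), $m_\pm$ differs from $\pm i\tilde p-\tilde p'/(2\tilde p)$ by $O(\hbar_z^4|p|)$. By the Riccati equation, the derivative of this difference is $O(\hbar_z^4|p|^2)$. So (13) gives, with a relative error $O(\hbar_z^4|p|c)$,
$$D=-i\,\partial_c\Big((\tilde p_u\tilde p_v)^{-1/2}\exp\Big(i\int_v^u\tilde p\Big)\Big),$$
where $r$ is fixed. The function which is differentiated is
$$\frac{e^{i\tilde pc}}{\tilde p}\exp\Big(-\frac{c^2}8(\ln\tilde p)''+\frac{ic^3}{24}\tilde p''+O\big(\delta^4(1+|p|c)\big)\Big),$$
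and this expansion can be differentiated in $c$. We use $\tilde p-p=3p'^2/(8p^3)-p''/(4p^2)$ and obtain
$$D=e^{ipc}\Big(1+\frac{icp'^2}{8p^3}+\frac{c^2p'^2}{8p^2}+\frac{ic^3p''}{24}\Big)+O\big(\hbar_z^4|p|c\,(1+|p|c)^Ce^{-c_0c\,{\rm Im}\,p}\big).$$
As $|p|\lesssim k+{\rm Im}\,p$, the remainder is $O(L^Cc\,\ell^{-4}|p|^{-3})$. Its integral is $O(k^2\hbar^4L^Cx)$.

Since $p'=-V'/(2p)$ and $p''=-V''/(2p)-V'^2/(4p^3)$, the main term is
$$\big(1+V'^2\partial_z^3/12-c^2V''\partial_z/24\big)e^{ipc}.$$
A primitive of $e^{ipc}$ in $z$ is $2c^{-2}(1-ipc)e^{ipc}$. This primitive and its derivatives are real at the end of $\mathcal C$. ∎

### 5.4 End of proof of Proposition 2

Lemmas 6 and 7 give (9). We have $\partial_\mu=(c^2/2x)\partial_x$, so Lemma 8 gives $j$ and the first two terms of $j_2$. The third term comes from Lemma 6, because
$$a-\frac\alpha{\pi T_-}=\frac{\omega^2c}{48\pi k}\big(1+O(\delta^2)\big),\qquad S_-=x\big(1+O(\delta^2)\big).$$
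If $\sigma$ is small, all the errors are as stated in (10).

There remain the regular pairs with $c\ge\ell$. For these we take $y_0=\kappa k_u^2\gtrsim\varepsilon k^2$. The part $y\ge y_0$ of (2) is negligible by (7), where we keep only $\int_{r-\ell/2}^r{\rm Im}\,p$ in the exponent. For $y\le y_0$ we use (12) and linearize all four terms as in Lemma 6. On $[v,u]$ the functions $k$ and $\ell$ differ from their values at $r$ by factors at most $L^C$, so the errors are multiplied by at most $L^C$. The second term of (9) is now $O(\ell^{-2}L^C)$. ∎

## 6. The zones which do not contribute

Dividing (10) by $4\pi c$ and letting $c\to0$, we get on $J$
$$6\pi^2\rho=k^3\Big(1-\frac{V'^2}{32k^6}+\hbar^2w\sin2S+O\big(\hbar^2(\hbar^{1/2}+\tau)\big)\Big), \tag{15}$$
where $w=O(1)$ and $w'=O(1/\ell)$.

**Lemma 9.** *For any fixed $C$, the zones $r\le C$ and $r\ge R-C\nu^{4/3}$ contribute $O(1)$ to (4) and to $Y[\chi]$.*

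**Proof.** We evaluate $\gamma$ at the rectilinear pair of points. The Cauchy–Schwarz inequality gives $W^2\le16\pi^2c^2\rho(u)\rho(v)$. This settles the first zone, since $\rho\lesssim1$.

In the second zone put $t=(u-R)\nu^{-4/3}\ge-C$. Then $c$ and $|R-v|$ are $O(\nu^{4/3}(1+|t|))$. Lemma 5 gives $\rho(u)\lesssim\nu^{-4}e^{-c_0t}$. Lemma 5, (15) and $\rho\lesssim1$ give $\rho(v)\lesssim\nu^{-4}(1+|t|)^6$. Thus
$$\iint r^2c\,\rho(u)\rho(v)\,du\,dv\lesssim\int_{-C}^\infty(1+|t|)^{10}e^{-c_0t}dt .$$
The claim on $Y[\chi]$ follows directly from Lemma 5. ∎

We now take a smooth partition of unity in $r$ on $J$, with bounded overlap. Each function is supported in an interval of length $\asymp\ell$, which we call a *layer*, and its $j$-th derivative is $O(\ell^{-j})$. We give to $\varepsilon=1/L\asymp\hbar^\sigma$ a constant value on each layer. By Lemma 9, the first and last layers contribute $O(1)$. By Lemma 1, we may neglect any term whose contribution to each layer is $O(\hbar^{\sigma'}+\tau+\ell/R)$, for some $\sigma'>0$.

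**Lemma 10.** *The pairs with $v\le2\varepsilon\ell$ or $u\ge R-2\varepsilon\ell$ contribute $O(\varepsilon^{1/2})$ to each layer of (4). The same holds if $W^2$ is replaced by $a^2+b^2$ for $u<R$, and by zero for $u\geq R$.*

**Proof.** These pairs have $c\ge\ell$. Extend $k$ beyond $R$ by $k=|\mu-V|^{1/2}$. The square of the first factor in (7) is $\lesssim(1+\sqrt y/k)(k_v/k_u+k_u/k)$. Keeping the intervals $[r-\ell/2,r]$ and $[R,u]$, we have
$$\int_v^u{\rm Im}\,p\ge\frac{c_0\ell y}{k+\sqrt y}+c_0(u-R)_+\nu^{-4/3}-C .$$
We integrate over $\mathcal C$. The exponential absorbs $k_u/k$, and
$$W^2\lesssim\frac{k^2}{\ell^2}\Big(1+\frac{k_v}{k_u}\Big)\exp\big(-c_0(u-R)_+\nu^{-4/3}\big).$$
If $u>R$, then $r>R/2$ and $\ell\nu^{-4/3}\asymp\hbar^{-2/3}$. So the pairs with $u\ge R+\varepsilon\ell$ contribute less than any power of $\hbar$. For the others, $u$ and $v$ range over intervals of length $O(\ell)$, and
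$$\frac{|\Omega|W^2}c\lesssim\frac1{\ell^2}\Big(1+\frac\ell v\Big)^{1/2}\Big(1+\frac\ell{|R-u|}\Big)^{1/2}. \tag{16}$$
The integral of the right-hand side over our set is $O(\varepsilon^{1/2})$. By (8), the bound (16) also holds for $a^2+b^2$. ∎

## 7. Proof of Theorem 2

### 7.1 The local density approximation

We have $\pi^2Y[\chi]=\int\chi r^2(6\pi^2\rho)^{4/3}dr$. We insert (15) and use $r^2k^4\hbar^2=2/\ell$. The oscillating term is negligible after one integration by parts. This leaves
$$\pi^2Y[\chi]=\int_J\chi\Big(r^2k^4-\frac1{12\ell}\Big)dr+O(1).$$
Since $r^2k^4=4(1-r/R)^2$,
$$\int_J\chi r^2k^4dr=8\nu^2\int_0^1(1-t)^2\chi\,dt+O(1). \tag{17}$$
Lemma 1 now gives the second formula of Theorem 2.

### 7.2 The short chords

Let $\vartheta$ be a fixed smooth function of $x/L$, equal to $1$ for $x\le L$ and to $0$ for $x\ge2L$. We insert $\vartheta$ in (4) and use (10).

Three kinds of terms are negligible.

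- The product of $j$ by the remainder contributes $O(\hbar^{1/2}+\tau)$ to a layer, as $\int_0^\infty|j|x^{-3}dx$ converges.
- The products which do not contain $j$ contribute $O(\hbar^2L^C)$.
- The product of $j$ by $b\sin S_+$ contributes $O(\hbar L^C)$. To see this we integrate by parts in $r$ at fixed $c$, using $\partial_rS_+\asymp k$.

There remains $4\pi^{-2}\int\vartheta\,\Omega\,(j^2+2jj_2)c^{-5}dc$. The classical value $\int_0^\infty j^2x^{-5}dx=1/4$ gives
$$\int\vartheta\frac{j^2}{x^5}dx=\frac14-\int(1-\vartheta)\frac{1+x^2}{2x^5}dx,$$
up to an oscillatory integral which is smaller than any power of $1/L$. Put $\Lambda=\int\vartheta\sin^2x\,dx/x$. With errors $O(L^{-2})$,
$$\int\vartheta\frac{j\sin x}xdx=\Lambda-\frac14,\qquad\int\vartheta\frac{j^2}{x^3}dx=\Lambda-\frac12,\qquad\int\vartheta\frac{j\cos x}{x^2}dx=1-\Lambda .$$
These three values follow from
$$\frac{j\sin x}x=\frac{\sin^2x}x-\frac{\sin2x}2,\qquad\frac{j^2}{x^3}=\frac{j\sin x}x-\Big(\frac{j^2}{2x^2}\Big)',\qquad\frac{j\cos x}{x^2}=-\frac{\sin^2x}x-\Big(\frac{\sin2x}{2x}\Big)' .$$
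We expand $\Omega$ by Lemma 2, and use $V'^2=4/r^4$ and $V''=-4/r^3$. Up to negligible terms, the short chords contribute to $\pi^2X[\chi]$ the integral in $r$ of
$$\chi r^2k^4\Big(1-2\int(1-\vartheta)\frac{1+x^2}{x^5}dx\Big)+\chi\Big(\frac1{6r}-\frac1{8\ell}\Big)+2g\Lambda, \tag{18}$$
where
$$g=2\Omega_2k^2+\chi r^2\Big(\frac{\omega^2}{24}-\frac{V''}{12}\Big)=\frac\chi{3R}+\frac{4\chi r^2}{3R^3}+\frac{\ell\chi''}{6R^2}. \tag{19}$$

### 7.3 The long chords

We insert $1-\vartheta$ in (4). By Lemma 10 we may also insert a smooth cutoff to the regular pairs, and then use (9). By (8), the remainder contributes $O(1/L+\hbar L^C)$ to a layer.

The square of the main terms contains oscillations with the phases $2S_-$, $2S_+$, $2S(u)$ and $2S(v)$. Each phase has a partial derivative equal to $2k_u$ or to $2k_v$. The amplitudes and the cutoffs vary on the scale $c\ge L/k$ if $c\le\ell$, and on a scale at least $\varepsilon^C\ell$ otherwise. Each integration by parts in $u$ or $v$ therefore gains a factor $O(1/L)$. By repeating it we see that the oscillations are negligible.

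We keep the mean values, and remove the last cutoff by Lemma 10. The second term of (9) gives $2c^{-5}\big(\chi r^2+O(r^2\delta^2)\big)$ in the integrand of $\pi^2X[\chi]$. This cancels the term in $x^{-5}$ of (18), up to $O(L^{-2})$ on a layer. The two other terms give
$$G=\frac{\pi^2\Omega\,(a^2+b^2)}{2c},\qquad0<c<c_1=2\min(r,R-r).$$
For $\delta\le1$, the quotient $c^3G/(r^2k^2)$ is a smooth even function of $\delta$ with bounded derivatives. We have
$$\alpha^2=1+\frac{c^2k'^2}{4k^2}+O(\delta^4),\qquad T_-=\frac c{2k}\Big(1+\frac{c^2}{24}\Big(\frac{V''}{2k^2}+\frac{3k'^2}{k^2}\Big)+O(\delta^4)\Big).$$
Hence
$$G=\frac{2\chi r^2k^2}{c^3}+\frac gc+O\Big(\frac c{\ell^3}\Big),$$
with the same $g$ as in (19). We define the finite part
$$\Phi(r)=\lim_{\delta\to0}\Big(\int_{\delta\ell}^{c_1}G\,dc-\frac{2\chi}{\ell\delta^2}+g\ln\delta\Big).$$
Then
$$\int(1-\vartheta)G\,dc=2\chi r^2k^4\int(1-\vartheta)\frac{dx}{x^3}+g\int_0^\ell(1-\vartheta)\frac{dc}c+\Phi+O(\hbar^2L^2/\ell).$$
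We add this to (18). We have $g=O(1/R)$ and $2\Lambda+\int_0^\ell(1-\vartheta)\,dc/c=\ln(k\ell)+O(1)$. So $L$ disappears:
$$\pi^2X[\chi]=\int_J\Big(\chi r^2k^4+\chi\Big(\frac1{6r}-\frac1{8\ell}\Big)+g\ln(k\ell)+\Phi\Big)dr+O(1). \tag{20}$$

### 7.4 The two ends

The function $\Phi$ is a purely classical quantity. Its singularities are given by two elementary cases of the rectilinear motion: zero energy, and the fall in a constant field.

**Lemma 11.** *We have*
$$\int_0^R\Big|\Phi-\frac{\chi(0)}{12r}+\frac{\chi(1)}{4(R-r)}\Big|\,dr=O(1).$$

**Proof.** The part $R/10\le r\le9R/10$ is $O(1)$, by (16) and the expansion of $G$. Near either end we take $\ell$ as the unit of length. Then $G$ depends smoothly on the small parameter $\ell/R$. This is also true of its expansion at $\delta=0$, and its inverse square root singularity at $c=c_1$ is uniformly integrable. So $\ell\Phi$ differs from its limit by $O(\ell/R)$. We compute the two limits in the variable $\eta=\beta/\alpha\in\,]0,1[$. In both cases we shall have
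$$\delta=\frac{4\eta}{1+\eta^2},\qquad\frac{dc}c=\frac{(1-\eta^2)\,d\eta}{\eta(1+\eta^2)},\qquad\alpha^2=\frac1{1-\eta^2},\qquad\frac1{2\eta^2}=\frac8{\delta^2}-1+O(\delta^2).$$

As $r/R\to0$, the limit is $k^2=2/r$, $T=r^{3/2}/(3\sqrt2)$, $a=\alpha/(\pi T_-)$, $b=\beta/(\pi T_+)$ and $\Omega=\chi(0)(r^2-c^2/12)$. The roots $\sqrt u$ and $\sqrt v$ are proportional to $1+\eta$ and $1-\eta$. We find
$$G\,dc=\frac{3\chi(0)}{4r}(3+2\eta^2+3\eta^4)\Big(\frac1{\eta^3(3+\eta^2)^2}+\frac\eta{(1+3\eta^2)^2}\Big)d\eta .$$
The change $\eta\mapsto1/\eta$ turns the indirect arc into the continuation of the direct one. Therefore
$$\int_{\delta\ell}^{c_1}G\,dc=\frac{\chi(0)}{4r}\int_\eta^\infty\Big(\frac1{t^3}+\frac{8t}{(3+t^2)^2}\Big)dt=\frac{\chi(0)}{4r}\Big(\frac8{\delta^2}-1+\frac43+o(1)\Big),$$
and $\ell\Phi\to\chi(0)/12$.

As $r/R\to1$, the limit is $k^2=F(R-r)$, with $F=2/R^2$, and $\Omega=\chi(1)R^2$. Here $a=F\alpha/(\pi(k_v-k_u))$ and $b=F\beta/(\pi(k_v+k_u))$. We find
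$$\int_{\delta\ell}^{c_1}G\,dc=\frac{\chi(1)}{4\ell}\int_\eta^1\Big(\frac1{t^3}+t\Big)dt=\frac{\chi(1)}{4\ell}\Big(\frac8{\delta^2}-1+o(1)\Big),$$
and $\ell\Phi\to-\chi(1)/4$. ∎

**End of proof of Theorem 2.** The first term of (20) is given by (17). By Lemmas 1 and 11, the second and fourth terms give $O(1)$ plus $\ln\nu$ times
$$2\Big(\frac16-\frac18+\frac1{12}\Big)\chi(0)+\frac23\Big(-\frac18-\frac14\Big)\chi(1)=\frac{\chi(0)-\chi(1)}4 .$$
With $t=r/R$ we have $k\ell=2\nu\,t^{1/2}(1-t)^{3/2}$. So the third term gives $O(1)$ plus $\ln\nu$ times
$$\int_0^Rg\,dr=\int_0^1\Big(\frac\chi3+\frac{4t^2\chi}3+\frac{t(1-t)\chi''}6\Big)dt=\frac43\int_0^1t^2\chi\,dt+\frac{\chi(0)+\chi(1)}6 .$$
The sum is the first formula of Theorem 2. ∎

## 8. A timeline

The following dates concern the problem and the tools we borrowed.

**1761, 1834.** Lambert shows that the time on a Keplerian arc depends only on the chord, the sum of the radii and the energy. Hamilton shows the same for the action. Albouy (2019) tells this history.

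**1930.** Dirac introduces the local approximation of the exchange energy into the theory of atoms.

**1957.** Kirzhnits expands the density matrix in gradients of the potential. The main term of Lemma 8 is a case of his formal expansion.

**1963.** Hostler and Pratt find the Coulomb Green function in closed form.

**1965.** Kohn and Sham obtain one-dimensional densities by inserting WKB solutions in a contour integral. Our Sect. 5 follows this idea.

**1981–1994.** Schwinger derives the term in $Z^{5/3}$ of the energy of a neutral atom, and Fefferman and Seco prove his formula. Bach, and Graf and Solovej, give other estimates which justify Dirac's term. These results do not reach the order $Z\ln Z$.

**1995.** Heilmann and Lieb determine the asymptotics of the density of the Bohr atom with infinitely many shells. Formula (15) is an analog for finite $K$.

**2006.** Ivrii obtains semiclassical asymptotics for integrals such as $X$, with a relative remainder of first order.

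**2009.** Elliott and Burke fit the error of the local density approximation in neutral atoms by a multiple of $Z$.

**2022.** Daas et al. and Argaman et al. find numerically that this error contains a term in $Z\ln Z$. The latter authors identify the coefficients of Theorem 1. From them they conjecture the value $-Z\ln Z/(4\pi^2)$ for neutral atoms.

**2023.** Carvalho Corso and Friesecke prove a formula for the correction to Dirac's term for free electrons in a box. It is a surface term, without logarithm.

## 9. Final comments

### 9.1 Comments on the role of Lambert's theorem

A direct semiclassical treatment in three dimensions would have to reach second order in the presence of a collision, of caustics, and of a flow whose orbits are all closed. Along a Lambert cycle only the weight in Definition 2 varies. One integration then leaves a problem on a half-line, where the caustics are $v=0$ and $u=R$, and where the closed orbits form the geometric series in (12).

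### 9.2 Comments on the question in the title

By Theorem 2,
$$X[\chi]-Y[\chi]=\frac{\ln\nu}{\pi^2}\Big(\frac7{12}\chi(0)+\frac49\int_0^13t^2\chi\,dt-\frac1{36}\chi(1)\Big)+O(1).$$
With the usual energy densities, the nucleus carries $7/12$ of the logarithm and the surface carries $-1/36$. The remaining $4/9$ is uniform in the ball of radius $R$. It is the term in $\omega^2$ of (19), and it is produced by the arcs which return near their starting point after complete turns.

Our theorems concern the Bohr atom only, and do not decide the conjecture for neutral atoms. There the nucleus is screened and most orbits do not close, so the uniform part has no evident reason to persist. Passing from Theorem 1 to neutral atoms requires a separate argument.
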